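\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tt}{\widetilde{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\minim}{minimize}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Short Proof of Stable Recovery Using Partial Support Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedlander, Mansour, Saab and
Y{\i}lmaz on stable and robust recovery by weighted $\ell_1$
minimization with a support estimate. The proof rests on one
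application of the Cauchy--Schwarz inequality and one variance
computation in the style of Maurey. It bounds the whole error vector at
once, without sorting its entries or cutting it into blocks. The
theorem is obtained under its original hypotheses and with smaller
constants. Moreover, the same argument covers arbitrary weights and
needs the upper restricted isometry bound only for single columns.
\end{abstract}

\section{Introduction}

Compressed sensing \cite{Donoho,CRT} concerns the reconstruction of a
nearly sparse signal $x\in\R^N$ from measurements
\begin{equation}\label{eq:meas}
  y=Ax+e,\qquad \|e\|_2\le\epsilon,
\end{equation}
where the $n\times N$ matrix $A$ and the noise level $\epsilon$ are
given, and $n$ is typically much smaller than $N$. Cand\`es, Romberg
and Tao \cite{CRT} showed that if $A$ roughly preserves the length of
sparse vectors, then a vector of least $\ell_1$ norm among those
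consistent with \eqref{eq:meas} is close to $x$.

\subsection{Recovery with a support estimate}

Suppose that one also has a guess $\Tt\subseteq\{1,\ldots,N\}$ for the
positions of the large entries of $x$. The guess can be used by solving
\begin{equation}\label{eq:wl1}
  \minim_{z\in\R^N}\ \|z\|_{1,\w}:=\sum_i \w_i|z_i|
  \quad\text{subject to}\quad \|Az-y\|_2\le\epsilon
\end{equation}
with weights that favor $\Tt$, namely
\begin{equation}\label{eq:weights}
  \w=\omega\one_{\Tt}+\one_{\Tt^c},\qquad 0\le\omega\le1 .
\end{equation}
Here $\one_S$ is the indicator vector of the set $S$. The main theorem
of Friedlander, Mansour, Saab and Y{\i}lmaz \cite{FMSY} extends the
guarantee of \cite{CRT} to this program, and quantifies the effect of
the size and accuracy of $\Tt$. The purpose of this paper is to prove
that theorem more simply.

\subsection{Previous Work}

The proof by Friedlander et al.\ \cite{FMSY} adapts the block argument
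of \cite{CRT}. It first derives a cone inequality for the error. It
then sorts the off-support entries of the error, cuts them into blocks,
and compares each block with the preceding one in order to bound the
tail and its image under $A$. Next, it compares the wrongly guessed
entries with the first block and solves for the head of the error.
Finally, it recombines the head and the tail. Needell, Saab and Woolf
\cite{NSW} follow the same plan for several distinct weights.

Chen and Li \cite{ChenLi} take a different route, which gives a less
restrictive isometry condition when $\Tt$ is at least $50\%$ accurate.
Their proof is longer. It starts from the cone inequality of
\cite{FMSY}, and adds the sparse representation of a polytope due to
Cai and Zhang \cite{CaiZhang}, a lemma on power sums, and a quadratic
identity with a tuned parameter.

Mansour and Saab \cite{MansourSaab} characterize exact recovery from
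noiseless data by a weighted null space property, which they verify for
Gaussian matrices. The Euclidean norm that we call $d$ below already
occurs in their Gaussian width estimate.

Our main tool is Maurey's empirical method \cite{Pisier}, in which a
vector is replaced by an average of random $1$-sparse vectors. Rudelson
and Zhou \cite{RudelsonZhou} apply it to the tail of a vector in their
study of restricted eigenvalues. Oliveira \cite[Lemma~5.1]{Oliveira}
and Lecu\'e and Mendelson \cite{LecueMendelson} average a lower
isometry bound over a sparsification of the entire vector, and thus
need an upper bound only on the columns of $A$. These two arguments are
the closest to ours, and our sampling step is a variant of them. The
recovery result obtained there, \cite[Theorem~B]{LecueMendelson}, does
not contain the theorem of \cite{FMSY}, even in the absence of weights
and noise; see Remark~\ref{rem:LM}.

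\subsection{Contributions}

We show that two inequalities suffice. Let $h$ be the reconstruction
error and let $T_0$ index the large entries of $x$. Optimality and
Cauchy--Schwarz bound $\|h_{T_0^c}\|_1$ in terms of $\|h\|_2$. Sampling
$h_{T_0^c}$, while leaving $h_{T_0}$ intact, bounds $\|h\|_2$ in terms
of $\|h_{T_0^c}\|_1$. Substituting the first bound into the second ends
the proof. Because both involve the norm of all of $h$, there is no
need for sorting, blocks, a polytope lemma, or separate estimates of a
head and a tail. The tools are the known ones credited above; what we
add is this way of pairing them, which we have not found in earlier
analyses of \eqref{eq:wl1}.

Section~\ref{sec:overview} recalls the theorem of \cite{FMSY}.
Section~\ref{sec:main} states the somewhat stronger form that our
argument produces and discusses it. Section~\ref{sec:proof} proves both
statements without appeal to any outside result.

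\section{Compressed Sensing Overview}\label{sec:overview}

We write $\Sigma_s^N$ for the set of vectors in $\R^N$ with at most $s$
nonzero entries, and $u_S$ for the vector that agrees with $u$ on $S$
and vanishes elsewhere. Throughout, $x$ and $y$ satisfy
\eqref{eq:meas}.

\begin{defn}
The restricted isometry constant $\delta_s$ of $A$ is the least
$\delta\ge0$ for which
$(1-\delta)\|u\|_2^2\le\|Au\|_2^2\le(1+\delta)\|u\|_2^2$ holds on
$\Sigma_s^N$.
\end{defn}

\begin{thm}[Friedlander, Mansour, Saab, Y{\i}lmaz
{\cite[Theorem~3]{FMSY}}]\label{thm:FMSY}
Let $T_0$ be the support of a best $k$-term approximation $x_k$ of
$x\in\R^N$. Given $\Tt\subseteq\{1,\ldots,N\}$ and $\omega\in[0,1]$,
write
\[
  |\Tt|=\rho k,\qquad |\Tt\cap T_0|=\alpha\rho k,\qquad
  \gamma=\omega+(1-\omega)\sqrt{1+\rho-2\alpha\rho}.
\]
Assume that $ak$ is an integer, that $a>1$ and $a\ge(1-\alpha)\rho$,
and that
\begin{equation}\label{eq:FMSYcond}
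  \delta_{ak}+\frac{a}{\gamma^2}\,\delta_{(a+1)k}<\frac{a}{\gamma^2}-1 .
\end{equation}
Then every minimizer $x^*$ of \eqref{eq:wl1} with the weights
\eqref{eq:weights} satisfies
\begin{equation}\label{eq:FMSYbound}
  \|x^*-x\|_2\le C_0'\,\epsilon+C_1'\,k^{-1/2}
  \left(\omega\|x-x_k\|_1+(1-\omega)\|x_{\Tt^c\cap T_0^c}\|_1\right).
\end{equation}
\end{thm}

\begin{rem}
In the notation
\begin{equation}\label{eq:LU}
  L=\sqrt{1-\delta_{(a+1)k}},\qquad U=\sqrt{1+\delta_{ak}},\qquad
  D=L-U\gamma/\sqrt a,
\end{equation}
the constants of \cite{FMSY} are
\begin{equation}\label{eq:FMSYconst}
  C_0'=\frac{2(1+\gamma/\sqrt a)}{D},\qquad
  C_1'=\frac{2(L+U)}{\sqrt a\,D}.
\end{equation}
Clearing denominators turns \eqref{eq:FMSYcond} into
$\gamma^2(1+\delta_{ak})<a(1-\delta_{(a+1)k})$, which is how we read it
when $\gamma=0$. Thus \eqref{eq:FMSYcond} says exactly that
$\delta_{(a+1)k}<1$ and $D>0$.
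\end{rem}

\section{Compressed sensing with general weights}\label{sec:main}

In this section we state the result in the form in which it is easiest
to prove. The weights enter the recovery condition through a single
number: their distance to the ideal weights $\one_{T_0^c}$, which one
would use if $T_0$ were known.

\subsection{Weighted $\ell_1$ minimization with arbitrary weights}

\begin{thm}\label{thm:main}
Let $x\in\R^N$ and $\w\in[0,1]^N$, let $T_0$ be any set of at most $k$
indices, and put
\[
  d=\|\w-\one_{T_0^c}\|_2 .
\]
Let $m\ge1$ be an integer. Assume that every column of $A$ has
Euclidean norm at most $U$, that $\|Au\|_2\ge L\|u\|_2$ for all
$u\in\Sigma_{k+m}^N$, and that
\begin{equation}\label{eq:cond}
  L>Ud/\sqrt m .
\end{equation}
Then every minimizer $x^*$ of \eqref{eq:wl1} satisfies
\begin{equation}\label{eq:bound}
  \|x^*-x\|_2\le
  \frac{2\epsilon+2U\|x_{T_0^c}\|_{1,\w}/\sqrt m}{L-Ud/\sqrt m}.
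\end{equation}
\end{thm}

We defer the proof, and the deduction of Theorem~\ref{thm:FMSY}, to
Section~\ref{sec:proof}.

\begin{rem}
The deduction gives \eqref{eq:FMSYbound} with $2/D$ in place of $C_0'$
and $2U/(\sqrt a\,D)$ in place of $C_1'$. It works whenever $ak$ is a
positive integer, so the hypotheses $a>1$ and $a\ge(1-\alpha)\rho$ can
be dropped.
\end{rem}

\begin{rem}\label{rem:LM}
For unit weights we have $d\le\sqrt k$, so all $k$-sparse signals are
recovered from noiseless data once $L^2m>U^2k$. From the same two
bounds on $A$, \cite[Theorem~B]{LecueMendelson} reaches this conclusion
when $L^2(k+m-1)\ge4U^2(k+1)$. As $L\le U$, the latter never holds for
$m\le3k$. The factor $4$ arises from sampling the entries on $T_0$
along with the others.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} is not claimed to contain the isometry threshold
of \cite{ChenLi}, nor the condition on $\delta_{2k}$ that \cite{FMSY}
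mentions separately from its main theorem.
\end{rem}

\subsection{Comparison to the original guarantee}

For the weights \eqref{eq:weights}, the distance $d$ can be computed
exactly. This is not needed for Theorem~\ref{thm:FMSY}, but it shows
what is gained by using $d/\sqrt k$ instead of $\gamma$. Expanding the
squared norm of $\w-\one_{T_0^c}=\one_{T_0}-(1-\omega)\one_{\Tt}$ gives
the following.

\begin{prop}\label{prop:d}
Let $\w$ be given by \eqref{eq:weights}, with $|T_0|=k$ and $\rho>0$.
Then
\[
  d^2/k=1-2(1-\omega)\alpha\rho+(1-\omega)^2\rho
       =1-\alpha^2\rho+\rho(1-\alpha-\omega)^2 .
\]
In particular,
\begin{enumerate}[(i)]
\item $d$ is smallest at $\omega=1-\alpha$;
\item $d$ is less than its value $\sqrt k$ for standard $\ell_1$
  minimization exactly when $1-2\alpha<\omega<1$.
\end{enumerate}
\end{prop}

By contrast, $\gamma$ is affine in $\omega$ and so is smallest at an
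endpoint. Mansour and Saab \cite{MansourSaab} found the weight
$1-\alpha$ and the range in (ii) for Gaussian matrices.
Theorem~\ref{thm:main} shows that they also govern a deterministic
sufficient condition.

For example, take $a=3$, $\rho=1$ and $\alpha=\omega=1/2$, so that
$\gamma=1$ and $d^2/k=3/4$. If $\delta_{3k}$ is bounded by
$\delta_{4k}$, Theorem~\ref{thm:FMSY} asks for $\delta_{4k}<1/2$,
whereas Theorem~\ref{thm:main} with $m=3k$ asks for $\delta_{4k}<3/5$.
When $\delta_{3k}=\delta_{4k}=0.1$, the two constants in
\eqref{eq:FMSYbound} fall from about $9.19$ and $6.72$ to about $4.71$
and $2.85$.

\section{Proof of Theorems \ref{thm:FMSY} and \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=x^*-x$, $\lambda=\|h_{T_0^c}\|_1$ and
$\sigma=\|x_{T_0^c}\|_{1,\w}$. Since $x$ is feasible and $x^*$ is
optimal, we have $\|Ah\|_2\le2\epsilon$ and
$\|x+h\|_{1,\w}\le\|x\|_{1,\w}$.

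We first bound $\lambda$ in terms of $\|h\|_2$. The difference
$|x_i+h_i|-|x_i|$ is at least $-|h_i|$, and also at least
$|h_i|-2|x_i|$. Using the former on $T_0$ and the latter on $T_0^c$
gives $0\le\|h_{T_0}\|_{1,\w}-\|h_{T_0^c}\|_{1,\w}+2\sigma$. Add
$\lambda$ to both sides and apply Cauchy--Schwarz:
\begin{equation}\label{eq:first}
  \lambda\le\sum_{i\in T_0}\w_i|h_i|+\sum_{i\notin T_0}(1-\w_i)|h_i|
  +2\sigma\le d\,\|h\|_2+2\sigma .
\end{equation}

Next we bound $\|h\|_2$ in terms of $\lambda$. Let $v$ be the random
vector that equals $\lambda\sign(h_i)\one_{\{i\}}$ with probability
$|h_i|/\lambda$, for $i\notin T_0$ (take $v=0$ if $\lambda=0$). Then
$\E v=h_{T_0^c}$ and $\|Av\|_2\le U\lambda$. For independent copies
$v_1,\ldots,v_m$ of $v$, the vector
\[
  z=h_{T_0}+\frac{v_1+\cdots+v_m}{m}
\]
always lies in $\Sigma_{k+m}^N$ and has mean $h$. The variance
$\Var\xi=\E\|\xi\|_2^2-\|\E\xi\|_2^2$ of a random vector is nonnegative
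and adds over independent summands. Hence
\begin{equation}\label{eq:second}
  L^2\|h\|_2^2\le L^2\,\E\|z\|_2^2\le\E\|Az\|_2^2
  =\|Ah\|_2^2+\frac{\Var(Av)}{m}
  \le4\epsilon^2+\frac{U^2\lambda^2}{m}.
\end{equation}

Taking square roots in \eqref{eq:second} and inserting
\eqref{eq:first}, we find
\[
  L\|h\|_2\le2\epsilon+\frac{U\lambda}{\sqrt m}
  \le2\epsilon+\frac{U}{\sqrt m}\bigl(d\,\|h\|_2+2\sigma\bigr).
\]
By \eqref{eq:cond}, this rearranges to \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FMSY}]
Take $m=ak$, and take $L$ and $U$ from \eqref{eq:LU}. The two bounds on
$A$ required in Theorem~\ref{thm:main} hold by the definition of
$\delta_{(a+1)k}$ and $\delta_{ak}$. For the weights
\eqref{eq:weights},
\[
  \w-\one_{T_0^c}=\omega\one_{T_0}+(1-\omega)(\one_{T_0}-\one_{\Tt}),
\]
where $\|\one_{T_0}\|_2^2\le k$ and
$\|\one_{T_0}-\one_{\Tt}\|_2^2\le(1+\rho-2\alpha\rho)k$. The triangle
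inequality gives $d\le\gamma\sqrt k$, so that $L-Ud/\sqrt m\ge D>0$.
Therefore \eqref{eq:bound} applies and yields
\[
  \|x^*-x\|_2\le\frac2D\,\epsilon
  +\frac{2U}{\sqrt a\,D}\,k^{-1/2}\|x_{T_0^c}\|_{1,\w}.
\]
Here
$\|x_{T_0^c}\|_{1,\w}=\omega\|x-x_k\|_1+(1-\omega)\|x_{\Tt^c\cap T_0^c}\|_1$,
and \eqref{eq:FMSYconst} shows that $2/D\le C_0'$ and
$2U/(\sqrt a\,D)\le C_1'$. This proves \eqref{eq:FMSYbound}.
\end{proof}

\end{document}
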